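\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{natbib}

\newcommand{\FDR}{\mathrm{FDR}}
\newcommand{\FNR}{\mathrm{FNR}}
\newcommand{\ab}{\bar\alpha}
\newcommand{\bb}{\bar\beta}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\qmq}[1]{\quad\mbox{#1}\quad}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}
\renewcommand{\thelemma}{A.\arabic{lemma}}

\title{\bf\Large Sequential Control of False Discovery and Nondiscovery Rates Without the Logarithmic Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $K$ data streams, each with a test statistic whose marginal type~I and II error probabilities are bounded by the Benjamini--Hochberg (BH) values $s\alpha/K$ and $s\beta/K$. Under arbitrary dependence, existing bounds on the false discovery rate (FDR) grow like $\alpha\log K$. We prove that the sequential step-down procedure has FDR at most $2\alpha+\beta-\alpha^2/(1-\beta)$ for every $K$ and every joint distribution, with the symmetric bound on the false nondiscovery rate (FNR). For $\alpha=\beta$ the logarithm is thus replaced by $3$. This is optimal: for each $K$ the procedure is minimax among all procedures that follow the BH boundaries when these give a unanimous verdict, and the minimax FDR converges to our bound. Under independence or positive regression dependence the procedure controls both rates with no inflation, and so does a new step-up-down procedure. The Sequential BH Procedure of Bartroff and Song, for which this was claimed under independence, does not. We show that its sharp inflation factor for independent streams is $1+\log\{1/(1-\beta)\}$.
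\end{abstract}

\section{Introduction}

The false discovery rate (FDR) of \citet{BH95} is the usual error metric when many hypotheses are tested at once. When the data for each hypothesis arrive as a stream and sampling may go on until the evidence is clear, its type~II counterpart, the false nondiscovery rate (FNR), can be controlled too. \citet{BS20} posed this problem under a very weak assumption. Each of $K$ streams has its own statistic, with critical values at which the marginal type~I and II error probabilities are at most $s\alpha/K$ and $s\beta/K$, $s=1,\ldots,K$. Their main theorem states that a step-up rule, the \emph{Sequential BH Procedure}, has $\FDR\le\Delta\alpha$ and $\FNR\le\Delta\beta$ under arbitrary dependence, where $\Delta=\sum_{s=1}^K1/s$, and that $\Delta$ can be dropped under independence. They conjectured that it can also be dropped under positive regression dependence, as \citet{BY01} proved for fixed samples. The best later result that we know under the same assumption is due to \citet{HB24}, who extended a bound of \citet{GR08} to the sequential step-down procedure of \citet{B18}. For the BH values their bound improves on $\Delta\alpha$, but its worst case is still asymptotic to $\alpha\log K$.

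These bounds on FDR use only the type~I constraints. Our starting point is that the type~II constraints also bear on FDR: they force most false hypotheses to be rejected in the end, and this keeps the denominator of the false discovery proportion large. Using both sets of constraints, we show in Section~\ref{sec:SD} that the step-down procedure satisfies
\[
\FDR\le 2\alpha+\beta-\frac{\alpha^2}{1-\beta}\qmq{and}\FNR\le 2\beta+\alpha-\frac{\beta^2}{1-\alpha}
\]
whatever the number of streams and their dependence, and that it needs no inflation under independence or positive regression dependence. One would like to have $\FDR\le\alpha$ under arbitrary dependence as well. Section~\ref{sec:opt} shows that this is impossible for procedures that follow the BH boundaries. It determines their minimax error rates exactly for each $K$, and shows that no term above can be improved.

The independence part of Bartroff and Song's theorem is not correct, as the example in Section~\ref{sec:ex} shows, so their conjecture also fails for their procedure. In Section~\ref{sec:SBH} we find the sharp constant that restores the theorem. In Section~\ref{sec:SUD} we give a step-up-down procedure that attains the uninflated levels with the original critical values. Section~\ref{sec:rej} treats procedures that stop early only to reject, and Section~\ref{sec:imp} concerns implementation. Proofs are in the Appendix.

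Several of our tools come from the fixed-sample theory. Linear programming bounds for stepwise tests appear in \citet{GR08}, step-up-down tests in \citet{TLD98} and \citet{S02}, and the leave-one-out and self-consistency arguments in \citet{BY01}, \citet{S02} and \citet{BR08}. That optional stopping can invalidate the BH procedure for independent experiments was noted by \citet{J22}. \citet{Su18} obtained FDR bounds free of $K$ by restricting the dependence among the true hypotheses. A separate line of work assumes that the statistics are e-processes in a common filtration. Then the e-BH procedure of \citet{WR22} needs no inflation at a stopping time \citep{WDR25}, and Simes' test on running maxima needs only a factor of order $\log\log K$ \citep{TGH26}. Our results for arbitrary dependence use neither kind of structure.

\section{Motivating Example: Two Endpoints and Two Looks}\label{sec:ex}

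For $K=2$, on its standardized scale, the Sequential BH Procedure rejects a hypothesis when its statistic reaches $2$. It also rejects when the statistic reaches $1$, provided the other statistic is at least $1$ at the same look or the other hypothesis has been rejected. Acceptance works in the same way with $-2$ and $-1$. The marginal requirements are met if the statistic of a true hypothesis reaches $2$ with probability at most $\alpha/2$ and reaches $1$ with probability at most $\alpha$, and similarly for a false hypothesis with $-2$, $-1$ and $\beta$.

Suppose that a trial has one true and one false null hypothesis, and that their statistics at two looks are independent and distributed as follows:
\[
\mbox{true: }\begin{cases}(1,-2)&\mbox{w.p. }\alpha/2,\\ (0,2)&\mbox{w.p. }\alpha/2,\\ (0,-2)&\mbox{otherwise,}\end{cases}
\qquad
\mbox{false: }\begin{cases}(1,-2)&\mbox{w.p. }\beta/2,\\ (1,2)&\mbox{otherwise.}\end{cases}
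\]
In the first case for the true hypothesis, both hypotheses are rejected at the first look. In the second it is rejected at the second look, and it is the only rejection with probability $\beta/2$. Hence
\[
\FDR=\frac\alpha2\cdot\frac12+\frac\alpha2\left\{\frac12\left(1-\frac\beta2\right)+\frac\beta2\right\}=\frac\alpha2\left(1+\frac\beta4\right).
\]
This exceeds the bound $\alpha/2$ asserted in Theorem~3.1 of \citet{BS20}. Their proof treats the event that a stream crosses a boundary as independent of the number of other hypotheses rejected along with it. That number depends on \emph{when} the crossing occurs.

\section{Control of FDR and FNR}

\subsection{Notation and Setup}\label{sec:setup}

Write $[K]=\{1,\ldots,K\}$, $x\vee y=\max\{x,y\}$ and $x\wedge y=\min\{x,y\}$. There are $K\ge2$ data streams. Stream $k$ has a null hypothesis $H^{(k)}$, statistics $\Lambda^{(k)}_n$ at looks $n=1,2,\ldots$, and critical values
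\[
A_1^{(k)}\le\cdots\le A_K^{(k)}<B_K^{(k)}\le\cdots\le B_1^{(k)},
\]
which may depend on $n$. A statistic is only compared with its own critical values, so we omit their superscripts. For $s\in[K]$ let
\begin{align*}
W_{k,s}&=\{\mbox{for some $n$, $\Lambda^{(k)}_n\ge B_s$ and $\Lambda^{(k)}_{n'}>A_1$ for all $n'<n$}\},\\
W'_{k,s}&=\{\mbox{for some $n$, $\Lambda^{(k)}_n\le A_s$ and $\Lambda^{(k)}_{n'}<B_1$ for all $n'<n$}\}.
\end{align*}
Both families increase with $s$. Fix $\alpha,\beta>0$ with $\alpha+\beta<1$. The assumption of \citet{BS20} is that, for all $s\in[K]$,
\begin{align}
P(W_{k,s})&\le s\alpha/K\qmq{if $H^{(k)}$ is true,}\label{typeI}\\
P(W'_{k,s})&\le s\beta/K\qmq{if $H^{(k)}$ is false.}\label{typeII}
\end{align}
We make explicit two conventions of their setting. First, each statistic eventually leaves $(A_1,B_1)$ with probability one, so that the procedures terminate. Second, each hypothesis is either true or false; no parameter lies in an indifference region. A \emph{model} is a joint distribution of the statistics, together with critical values and a labeling of the hypotheses, that meets all these requirements. Throughout this section the data follow a model.

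Let $K_0$ and $K_1$ be the numbers of true and false hypotheses, and put $\ab=K_0\alpha/K$ and $\bb=K_1\beta/K$. A procedure rejects $R$ hypotheses, $V$ of them true, and accepts $S=K-R$, $U$ of them false. Its error rates are
\[
\FDR=E\left(\frac{V}{R\vee1}\right)\qmq{and}\FNR=E\left(\frac{U}{S\vee1}\right).
\]

Let $\Lambda^{(-k)}$ be the array of all statistics of the streams other than $k$. A measurable set of arrays is \emph{increasing} (\emph{decreasing}) if it is closed under raising (lowering) entries. We use the following forms of positive regression dependence, in which $s$ ranges over the values for which the conditioning event has positive probability.
\begin{description}
\item[(PRD$_0$)] For each true $H^{(k)}$ and increasing $D$, $P(\Lambda^{(-k)}\in D\mid W_{k,s})$ is nonincreasing in $s$.
\item[(PRD$_1$)] For each false $H^{(k)}$ and decreasing $D$, $P(\Lambda^{(-k)}\in D\mid W'_{k,s})$ is nonincreasing in $s$.
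\end{description}
Both hold for independent streams. With a single look, (PRD$_0$) follows from the condition of \citet{BY01}. A dependent sequential example is given in Section~\ref{sec:imp}.

\subsection{The Step-Down Procedure Controlling FDR and FNR}\label{sec:SD}

The \emph{Step-Down Procedure} is that of \citet{B18} and \citet{HB24}, used with the critical values above. A stream is \emph{active} until its hypothesis is decided. Let $r$ and $a$ be the current numbers of rejections and acceptances, both initially zero. Look $n$ proceeds as follows.
\begin{enumerate}
\item Observe $\Lambda^{(k)}_n$ for each active $k$.
\item
\begin{enumerate}
\item While some active $k$ has $\Lambda^{(k)}_n\ge B_{r+1}$, reject one such $H^{(k)}$ and increase $r$ by one.
\item While some active $k$ has $\Lambda^{(k)}_n\le A_{a+1}$, accept one such $H^{(k)}$ and increase $a$ by one.
\end{enumerate}
\item Stop if no stream is active, and otherwise go to look $n+1$.
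\end{enumerate}
The order of the choices in Step~2 does not affect the outcome (Lemma~\ref{lem:mono}). Define
\[
\psi(x,y)=2x+y-\frac{x^2}{1-y}=1-\frac{(1-x-y)^2}{1-y},
\]
which increases in $x$ on $[0,1-y]$. The following is our main result.

\begin{theorem}\label{thm:SD}
Whatever the dependence between the streams, the Step-Down Procedure satisfies
\begin{align}
\FDR&\le\psi(\ab,\beta)\wedge\Delta\ab<2\alpha+\beta,\label{FDRarb}\\
\FNR&\le\psi(\bb,\alpha)\wedge\Delta\bb<2\beta+\alpha.\label{FNRarb}
\end{align}
Under {\rm(PRD$_0$)} it satisfies $\FDR\le\ab$, and under {\rm(PRD$_1$)} it satisfies $\FNR\le\bb$.
\end{theorem}

When $\alpha=\beta$ both rates are below $3\alpha$, and $3<\Delta$ as soon as $K\ge11$.

\subsection{Optimality}\label{sec:opt}

Any error bound can be met by using more extreme boundaries, so a lower bound must concern procedures that follow the given ones. Say that the data give a \emph{unanimous verdict} for $N$ looks if the streams can be split into two lists $k_1,\ldots,k_r$ and $l_1,\ldots,l_{K-r}$ such that
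\[
\Lambda_n^{(k_i)}\ge B_i\qmq{and}\Lambda_n^{(l_i)}\le A_i\qmq{for all $i$ and all $n\le N$.}
\]
Every statistic is then beyond the BH boundary for its rank. A procedure is \emph{BH-compatible} if, for some $N$, it always responds to such data by rejecting the first list and accepting the second. It may do anything on other data. The Step-Down and Sequential BH Procedures are BH-compatible with $N=1$.

Given $K_0$ and $K_1$, the pair $(V,U)$ determines $R=V+K_1-U$ and $S=K-R$. Let $\mP(K_0,K_1)$ be the polytope of distributions of $(V,U)$ on $\{0,\ldots,K_0\}\times\{0,\ldots,K_1\}$ such that, for all $s\in[K]$,
\begin{equation}\label{poly}
\sum_{t=1}^sP(R-V<t\le R)\le s\ab\qmq{and}\sum_{t=1}^sP(S-U<t\le S)\le s\bb.
\end{equation}

\begin{theorem}\label{thm:opt}
\begin{enumerate}[(i)]
\item In every model, the distribution of $(V,U)$ under the Step-Down Procedure lies in $\mP(K_0,K_1)$.
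\item For every BH-compatible procedure, each member of $\mP(K_0,K_1)$ is the distribution of $(V,U)$ in some model.
\item Let $F_K$ be the largest FDR of a member of $\mP(K_0,K_1)$ with $K_0+K_1=K$. Then $F_K\le\psi(\alpha,\beta)$, and $F_K\to\psi(\alpha,\beta)$ as $K\to\infty$. The symmetric statement holds for FNR.
\end{enumerate}
\end{theorem}

We note three consequences.
\begin{enumerate}[(A)]
\item For all $K_0$, $K_1$ and every loss $\ell$, the Step-Down Procedure minimizes the worst case of $E\,\ell(V,U)$ among BH-compatible procedures. The minimax value is that of a linear program with constraints \eqref{poly}. For FDR it is therefore at least as small as both \eqref{FDRarb} and the bound of \citet{HB24}.
\item No BH-compatible procedure has an FDR bound below $\psi(\alpha,\beta)$ that is valid for all $K$. In particular the term $\beta$ cannot be removed, and for $\alpha=\beta$ the factor $3$ is the best constant.
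\item Independence among the true hypotheses alone, the condition stated by \citet{BS20}, does not give $\FDR\le\ab$ for any BH-compatible procedure; see \citet{Su18} for the fixed-sample analog. Take $K_0=K_1=1$ and $\alpha=\beta$, and let $(V,U)$ equal $(1,1)$ and $(1,0)$ with probability $\alpha/2$ each and $(0,0)$ otherwise. Then \eqref{poly} holds and $\FDR=3\alpha/4>\ab$.
\end{enumerate}

\subsection{Sharp Bounds for the Sequential BH Procedure}\label{sec:SBH}

The Sequential BH Procedure differs from the Step-Down Procedure only in Step~2. In Step~2(a) it finds the largest $m\ge1$, if there is one, such that at least $m$ active streams have $\Lambda_n^{(k)}\ge B_{r+m}$. Exactly $m$ streams then do, and it rejects their hypotheses. Step~2(b) is changed in the same way. Put
\[
c(y)=1+\log\frac1{1-y}.
\]

\begin{theorem}\label{thm:SBH}
\begin{enumerate}[(i)]
\item If the streams are independent, the Sequential BH Procedure satisfies
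\[
\FDR\le c(\beta)\,\ab\qmq{and}\FNR\le c(\alpha)\,\bb.
\]
\item The constant is sharp. For each $\beta\in(0,1)$, the supremum of $\FDR/\alpha$ over $\alpha$, $K$ and all models with independent streams equals $c(\beta)$.
\item Under arbitrary dependence, if $K_0,K_1\ge1$,
\begin{equation}\label{logratio}
\FDR\le\left(1+\log\frac K{K_1}\right)\ab+\beta\qmq{and}\FNR\le\left(1+\log\frac K{K_0}\right)\bb+\alpha.
\end{equation}
\end{enumerate}
\end{theorem}

By (ii), the FDR can exceed $\alpha$ itself under independence. By (iii), the FDR bound need not grow with $K$ when a fixed fraction of the hypotheses are false. Some such condition is needed for a step-up rule: when $K_1=0$, the distribution of \citet{H83}, used at the first look, gives $\FDR=1\wedge\Delta\alpha$.

\subsection{A Step-Up-Down Procedure Without Inflation}\label{sec:SUD}

The Step-Down Procedure rejects nothing until some statistic reaches $B_1$, and the Sequential BH Procedure needs reduced levels. The next procedure has neither drawback. For $r\in\{0,\ldots,K\}$ let
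\[
I(r)=\big(A_{(K-r)\vee1},\,B_{r\vee1}\big),
\]
and let $\mN(r)$ be the set of streams whose statistic first leaves $I(r)$ at the upper end. Both endpoints are nonincreasing in $r$, so $\mN(r)$ increases with $r$. The \emph{Step-Up-Down Procedure} starts from $r_0=\lfloor K/2\rfloor$, and its stage $j=0,1,\ldots$ is as follows.
\begin{enumerate}
\item Sample each stream that has not yet left $I(r_j)$ until it does.
\item Set $r_{j+1}=|\mN(r_j)|$.
\item If $r_{j+1}=r_j$, reject the hypotheses in $\mN(r_j)$, accept the others and stop. Otherwise go to stage $j+1$.
\end{enumerate}
The sequence $r_j$ is monotone, so the procedure stops. A stream may be paused and resumed between stages. If it must be observed in the meantime, the extra data do not change the decisions.

\begin{theorem}\label{thm:SUD}
The Step-Up-Down Procedure satisfies $\FDR\le\ab$ under {\rm(PRD$_0$)} and $\FNR\le\bb$ under {\rm(PRD$_1$)}. Under arbitrary dependence it satisfies $\FDR\le\Delta\ab$, $\FNR\le\Delta\bb$ and, if $K_0,K_1\ge1$, \eqref{logratio}. It samples no stream beyond its first exit from $(A_{s^*},B_{r^*})$, where
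\[
s^*=(S\wedge\lceil K/2\rceil)\vee1\qmq{and}r^*=(R\wedge\lfloor K/2\rfloor)\vee1.
\]
\end{theorem}

Thus the procedure only needs boundaries whose levels are at least about half of the final BH levels $R\alpha/K$ and $S\beta/K$.

\section{Rejective Procedures Controlling FDR}\label{sec:rej}

The \emph{rejective} version of the Step-Down or Sequential BH Procedure omits Step~2(b) and accepts all active hypotheses at a truncation point $\overline N$. Here $W_{k,s}$ is the event that $\Lambda^{(k)}_n\ge B_s$ for some $n<\overline N$, and only \eqref{typeI} is assumed.

\begin{theorem}\label{thm:rej}
The rejective Step-Down Procedure has $\FDR\le\Delta\ab$ under arbitrary dependence, and $\FDR\le\ab$ under {\rm(PRD$_0$)}. If $\overline N>K$, there are independent streams for which the rejective Sequential BH Procedure has $\FDR=\Delta\ab>0$.
\end{theorem}

So the independence claim in Theorem~4.1 of \citet{BS20} fails by the full factor $\Delta$, but holds for the step-down rule when all streams are independent.

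\section{Implementation}\label{sec:imp}

\subsection{Choice of Levels and Order of Sampling}

Suppose that FDR and FNR are to be at most $q_1$ and $q_2$. For independent streams, the Step-Down and Step-Up-Down Procedures can use $\alpha=q_1$ and $\beta=q_2$, and the Sequential BH Procedure can use $\alpha=q_1/c(q_2)$ and $\beta=q_2/c(q_1)$. Under arbitrary dependence, the Step-Down Procedure can use any levels with $2\alpha+\beta\le q_1$ and $2\beta+\alpha\le q_2$, such as $\alpha=\beta=q/3$ when $q_1=q_2=q$. For unequal targets and moderate $K$ it is better to calibrate with \eqref{poly}.

When all streams are sampled in parallel, the wait for a first crossing of $B_1$ can make the Step-Down Procedure slower than a step-up rule. However, the proofs of \eqref{FDRarb} and \eqref{FNRarb} hold for any order of sampling that decides every hypothesis, provided each observation is checked against the current boundaries. For instance, the streams may be tested one after another, which gives a two-sided form of the LOND rule of \citet{JM15}. The rejected streams are then stopped at $B_1,\ldots,B_R$, once each. For log-likelihood ratios with the conservative values $B_s=\log\{K/(s\alpha)\}$, the average of these boundaries is less than $B_R+1$, since $R!>(R/e)^R$. With equal targets $q$, it therefore exceeds the uninflated boundary $\log\{K/(Rq)\}$ by less than $1+\log3$. Dividing the level by $\Delta$ adds $\log\Delta$, which is unbounded in $K$.

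\subsection{Example: Dependent Bernoulli Streams}

Let $X_1,X_2,\ldots$ be i.i.d.\ vectors in $\{0,1\}^K$ with success probabilities in $(0,1)$, and let $\Lambda_n^{(k)}=\sum_{i\le n}(2X_i^{(k)}-1)$. This is proportional to the log-likelihood ratio for testing a success probability $p_0<1/2$ against $1-p_0$. Let the critical values be integers not depending on $n$, with $A_K<0<B_K$. Suppose that, for each $k$, the other coordinates of $X_1$ are stochastically larger given $X_1^{(k)}=1$ than given $X_1^{(k)}=0$. Then (PRD$_0$) and (PRD$_1$) hold.

To see this, let $p$ be the success probability of stream $k$, and let $g_s(y)$ be the probability that its walk, started at $y$, reaches $B_s$ before $A_1$. Given $W_{k,s}$, the walk steps up from $y$ with probability $pg_s(y+1)/g_s(y)\ge p$ until it reaches $B_s$, and with probability $p$ afterwards. For $y\le B_{s+1}$ we have $g_s(y)=g_{s+1}(y)g_s(B_{s+1})$. So the walks conditioned on $W_{k,s}$ and on $W_{k,s+1}$ can be coupled to agree until they reach $B_{s+1}$, with the first stepping up whenever the second does thereafter. Given stream $k$, the other coordinates are independent over time, with laws depending only on the current step, so they can be coupled in the same order. This gives (PRD$_0$), and (PRD$_1$) is symmetric.

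\section{Discussion}

Controlling both kinds of error removes the logarithmic price of arbitrary dependence. What remains is a factor $2$ and a term from the other error level, and both are unavoidable for BH-compatible procedures. Under independence or positive regression dependence there is no price, provided the procedure is not sensitive to the timing effect of Section~\ref{sec:ex}.

The results have limits. The bounds that involve both $\alpha$ and $\beta$ need \eqref{typeII} for every hypothesis that is not true, so they do not cover parameters in an indifference region. We do not claim that (PRD$_0$) holds for positively correlated Gaussian streams in discrete time. The constant $c(\beta)$ is shown to be sharp as $\alpha\to0$, and we have not found the worst case at a fixed $\alpha$. Finally, our optimality concerns error rates. For asymptotically optimal sample sizes under stronger assumptions, see \citet{HeB21}.

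\section*{Appendix: Proofs}

We prove the statements about FDR. Those about FNR follow by changing the signs of the statistics and exchanging the roles of true and false hypotheses. Throughout, $J=R-V=K_1-U$ is the number of false hypotheses rejected. In the examples we take $B_s=-A_s=K-s+1$.

\subsection*{Three Lemmas}

The Step-Down and Sequential BH Procedures decide a stream at the latest when it leaves $(A_1,B_1)$. They therefore have the following property:
\begin{equation}\label{SC}
\mbox{$W_{k,R}$ occurs if $H^{(k)}$ is rejected, and $W'_{k,S}$ occurs if $H^{(k)}$ is accepted.}
\end{equation}

\begin{lemma}\label{lem:SC}
A procedure that decides every hypothesis and satisfies \eqref{SC} has $\FDR\le\Delta\ab$. If $K_1\ge1$, it also satisfies the FDR bound in \eqref{logratio}.
\end{lemma}

\begin{proof}
Let $w(1)\ge\cdots\ge w(K)\ge w(K+1)=0$. If $H^{(k)}$ is rejected, then $W_{k,s}$ occurs for all $s\ge R$, so $w(R)\le\sum_{s=1}^K\{w(s)-w(s+1)\}1\{W_{k,s}\}$. Summing over the true hypotheses and using \eqref{typeI},
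\[
E\{Vw(R\vee1)\}\le\ab\sum_{s=1}^Ks\{w(s)-w(s+1)\}=\ab\sum_{s=1}^Kw(s).
\]
The choice $w(s)=1/s$ gives the first bound. For the second take $w(s)=1/(s\vee K_1)$, whose sum is at most $1+\log(K/K_1)$. We have
\[
\frac V{R\vee1}\le\frac V{R\vee K_1}+\frac U{K_1},
\]
because for $1\le R<K_1$ the difference $V/R-V/K_1$ is at most $1-R/K_1\le U/K_1$. Finally $EU\le K_1\beta$, by \eqref{SC} and \eqref{typeII} with $s=K$.
\end{proof}

The next lemma is the argument of \citet{BY01} and \citet{BR08} in our notation.

\begin{lemma}\label{lem:loo}
Assume {\rm(PRD$_0$)}, let $H^{(k)}$ be true, and let $\sigma$ be a nondecreasing measurable function of $\Lambda^{(-k)}$ with values in $[K]$. Then $E(1\{W_{k,\sigma}\}/\sigma)\le\alpha/K$.
\end{lemma}

\begin{proof}
Let $s_0$ be the least $s$ with $P(W_{k,s})>0$; if there is none, the claim is trivial. Put $p_s=P(\sigma\ge s\mid W_{k,s})$ for $s_0\le s\le K$, and $p_{K+1}=0$. By (PRD$_0$), $P(\sigma=s\mid W_{k,s})\le p_s-p_{s+1}$. By \eqref{typeI}, the expectation is
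\[
\sum_{s=s_0}^K\frac{P(W_{k,s})}sP(\sigma=s\mid W_{k,s})\le\frac\alpha K\sum_{s=s_0}^K(p_s-p_{s+1})\le\frac\alpha K.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mono}
Run the Step-Down Procedure on two arrays of statistics $\lambda\le\lambda'$, making the choices in Step~2 in any order. Let $\mR_n,\mA_n$ and $\mR'_n,\mA'_n$ be the sets rejected and accepted by the end of look $n$. Then $\mR_n\subseteq\mR'_n$ and $\mA_n\supseteq\mA'_n$ for all $n$.
\end{lemma}

\begin{proof}
The claim is trivial for $n=0$. Assume it for $n-1$, and suppose that $\mR_n\not\subseteq\mR'_n$. Let $k$ be the first stream rejected in the unprimed run that is not in $\mR_n'$, and say it is the $i$th rejection. It is rejected at look $n$, and $|\mR'_n|\ge i-1$. Since $k\notin\mA_{n-1}\supseteq\mA'_{n-1}$, it is still active in the primed run when Step~2(a) of look $n$ ends. But its statistic there is at least $B_i\ge B_{|\mR'_n|+1}$, so that step cannot have ended. Steps 2(a) and 2(b) concern disjoint sets of streams because $A_K<B_K$, so the inclusion for acceptances follows by symmetry.
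\end{proof}

\subsection*{Proof of Theorem~\ref{thm:SD}}

The bound $\Delta\ab$ is given by Lemma~\ref{lem:SC}.

\medskip\noindent\emph{The constraints \eqref{poly}.} If $H^{(k)}$ is the $i$th hypothesis rejected, then $W_{k,i}$ occurs. The $v$th true hypothesis to be rejected is preceded by at most $J$ false ones, so $W_{k,J+v}$ occurs for it. Hence the number of true $H^{(k)}$ for which $W_{k,s}$ occurs is at least the number of $t\in[s]$ with $J<t\le R$. Taking expectations and using \eqref{typeI} gives the first inequality in \eqref{poly}. The second is symmetric.

\medskip\noindent\emph{The bound $\psi(\ab,\beta)$.} We show that it holds for every member of $\mP(K_0,K_1)$. Write $m=K_1$. If $m=0$, the first inequality in \eqref{poly} with $s=1$ gives $\FDR=P(R\ge1)\le\ab\le\psi(\ab,\beta)$. Let $m\ge1$. The second inequality in \eqref{poly} with $s=K$ says that $EU\le m\beta$, that is,
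\begin{equation}\label{EJ}
E(J/m)\ge1-\beta.
\end{equation}
Put
\[
x=\frac{1-\beta-\ab}{1-\beta}\in(0,1]\qmq{and}\omega(t)=\frac m{\{t\vee(m/x)\}^2},
\]
so that $\int_0^\infty\omega=2x$. The numbers $w(t)=\int_{t-1}^t\omega$ are nonnegative and nonincreasing. Summation by parts and the first inequality in \eqref{poly} give
\begin{equation}\label{Eint}
E\int_J^R\omega=\sum_{t=1}^Kw(t)P(J<t\le R)\le\ab\sum_{t=1}^Kw(t)\le2x\ab.
\end{equation}
We claim that on every outcome
\begin{equation}\label{dual}
1-\frac V{R\vee1}+\int_J^R\omega\ge(2x-x^2)\frac Jm.
\end{equation}
This is clear if $R=0$. Otherwise let $y=J/m\le1$ and $z=R/m$, so that $1-V/R=y/z$. If $z\le1/x$, the left side of \eqref{dual} is
\[
\frac yz+x^2(z-y)\ge2x\sqrt y-x^2y\ge(2x-x^2)y.
\]
If $z>1/x$, it is
\[
\frac yz+x^2\left(\frac1x-y\right)+x-\frac1z=2x-x^2y-\frac{1-y}z\ge x(1+y)-x^2y\ge(2x-x^2)y.
\]
This proves \eqref{dual}. Taking expectations and using \eqref{EJ} and \eqref{Eint},
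\[
1-\FDR\ge(2x-x^2)(1-\beta)-2x\ab=\frac{(1-\beta-\ab)^2}{1-\beta}=1-\psi(\ab,\beta).
\]

\medskip\noindent\emph{Positive regression dependence.} Fix a true $H^{(k)}$. Let $\lambda^0$ be the observed array with every statistic of stream $k$ replaced by a fixed value in $(A_K,B_K)$. Run the procedure on $\lambda^0$ forever; it never decides $H^{(k)}$. Let $\sigma_k\in[K]$ be one plus the total number of rejections in this run. By Lemma~\ref{lem:mono}, $\sigma_k$ is a nondecreasing function of $\Lambda^{(-k)}$.

Suppose that the actual run rejects $H^{(k)}$ at look $n$, as its $i$th rejection. Until then stream $k$ has played no part, so the earlier decisions are the beginning of a valid run on $\lambda^0$. Hence $i\le\sigma_k$, and $W_{k,\sigma_k}$ occurs. Next, the whole actual run is a valid run on the array $\lambda^1$ obtained from $\lambda^0$ by restoring the single entry $\Lambda_n^{(k)}\ge B_K$. Since $\lambda^1\ge\lambda^0$, Lemma~\ref{lem:mono} shows that the actual run rejects all $\sigma_k-1$ hypotheses rejected under $\lambda^0$, in addition to $H^{(k)}$. Hence $R\ge\sigma_k$. It follows that
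\begin{equation}\label{loo}
\frac V{R\vee1}\le\sum_{k:\,H^{(k)}\text{ true}}\frac{1\{W_{k,\sigma_k}\}}{\sigma_k},
\end{equation}
and Lemma~\ref{lem:loo} gives $\FDR\le\ab$.\qed

\subsection*{Proof of Theorem~\ref{thm:opt}}

Part (i) and the inequality in (iii) were shown in the preceding proof.

\medskip\noindent\emph{Part (ii).} Let $N$ be as in the definition of BH-compatibility. Draw $(V,U)$ from the given distribution. Independently, put the true streams in a uniformly random order, and do the same for the false streams. At each of the first $N$ looks, give the first $V$ true streams the values $B_{J+1},\ldots,B_R$, and the other true streams the value $A_1$. Give the first $U$ false streams the values $A_{S-U+1},\ldots,A_S$, and the other false streams the value $B_1$. After look $N$, true streams take the value $A_1$ and false streams the value $B_1$.

For a true $H^{(k)}$, symmetry gives $P(W_{k,s})=K_0^{-1}\sum_{t\le s}P(J<t\le R)\le s\alpha/K$, and \eqref{typeII} follows in the same way. So this is a model. Its data always give a unanimous verdict for $N$ looks, and following that verdict makes exactly $V$ false rejections and $U$ false acceptances.

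\medskip\noindent\emph{The limit in (iii).} Fix $x\in(0,\alpha)$, $b\in(0,\beta)$, and integers $L\ge b/x$ and $M\ge2$. Put
\[
K_1=m=M^{L+1}\qmq{and}v=\left\lfloor\frac{x(m-M^L)}{1-b-x}\right\rfloor.
\]
Take $K$ so large that $x\le\ab$, $v\le K_0$ and $b\le(K_0-m)\beta/K$. Let
\[
(J,R)=\begin{cases}(M^{i-1},M^i)&\mbox{with probability $b/L$, for each $i\in[L]$,}\\ (m,m+v)&\mbox{with probability $1-b-x$,}\\ (m,K)&\mbox{with probability $x$.}\end{cases}
\]
The probability $P(J<t\le R)$ is at most $x$ for $t\le M^L$, zero for $M^L<t\le m$, equal to $1-b$ for $m<t\le m+v$, and equal to $x$ for $t>m+v$. Since $(1-b-x)v\le x(m-M^L)$, its sum over $t\le s$ is at most $sx\le s\ab$.

The event $\{U>0\}$ has probability at most $b$, and on it $S-U=K_0-V\ge K_0-m$. So the second sum in \eqref{poly} vanishes for $s\le K_0-m$, and for larger $s$ it is at most $EU\le mb\le s\bb$. Thus the distribution is in $\mP(K_0,K_1)$. Its FDR is
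\[
b\left(1-\frac1M\right)+(1-b-x)\frac v{m+v}+x\left(1-\frac mK\right).
\]
Let $K\to\infty$ and then $M\to\infty$, so that $v/(m+v)\to x/(1-b)$. We obtain $\liminf F_K\ge\psi(x,b)$. Now let $x\uparrow\alpha$ and $b\uparrow\beta$.\qed

\subsection*{Proof of Theorem~\ref{thm:SBH}}

Part (iii) follows from Lemma~\ref{lem:SC}.

\medskip\noindent\emph{Part (i).} Write $m=K_1$. Let $Z(s)$ be the number of true $H^{(k)}$ for which $W_{k,s}$ occurs, with $Z(0)=0$. For $0\le j\le m$ put
\[
V_j=\max\{v\in\{0,\ldots,K_0\}:Z(v+j)\ge v\}\qmq{and}Y_j=\frac{V_j}{(V_j+j)\vee1}.
\]
We first check that $EY_j\le\ab$. By maximality, $Z(V_j+j)=V_j$. For a true $H^{(k)}$, let $\sigma_k\in[K]$ be the value that $V_j+j$ takes when stream $k$ is counted in $Z(s)$ for every $s\ge1$. This is a nondecreasing function of $\Lambda^{(-k)}$. If $V_j\ge1$ and $W_{k,V_j+j}$ occurs, the change does not affect $Z(s)$ for $s\ge V_j+j$, so $\sigma_k=V_j+j$. Hence $Y_j$ is at most the right side of \eqref{loo}, and Lemma~\ref{lem:loo} applies.

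By \eqref{SC}, $Z(V+J)\ge V$. Hence $V\le V_J$ and $V/(R\vee1)\le Y_J$. Also $V_j\le V_{j+1}$, so if $V_j\ge1$,
\[
Y_j-Y_{j+1}\le\frac{V_j}{V_j+j}-\frac{V_j}{V_j+j+1}=\frac{Y_j}{V_j+j+1}\le\frac{Y_j}{j+1}.
\]
The outer inequality is trivial if $V_j=0$. Let $G$ be the number of false $H^{(k)}$ for which $W'_{k,K}$ does not occur. These hypotheses cannot be accepted, so $J\ge G$, and therefore
\[
\frac V{R\vee1}\le Y_m+\sum_{j=0}^{m-1}1\{G\le j\}\frac{Y_j}{j+1}.
\]
By independence and \eqref{typeII}, $G$ is independent of the $Y_j$ and stochastically at least as large as a binomial variable $G^*$ with parameters $m$ and $1-\beta$. With $h_g=\sum_{i=1}^g1/i=\int_0^1(1-u^g)/(1-u)\,du$, we get
\[
\FDR\le\ab\left\{1+\sum_{j=0}^{m-1}\frac{P(G^*\le j)}{j+1}\right\}=\ab\,(1+h_m-Eh_{G^*}).
\]
Since $Eu^{G^*}=\{\beta+(1-\beta)u\}^m$, the substitution $y=\beta+(1-\beta)u$ gives $Eh_{G^*}=\int_\beta^1(1-y^m)/(1-y)\,dy$. Thus
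\[
h_m-Eh_{G^*}=\int_0^\beta\frac{1-y^m}{1-y}\,dy\le\log\frac1{1-\beta}.
\]

\medskip\noindent\emph{Part (ii).} Fix $K_1=m\ge1$, $b\in(0,\beta)$ and $\delta>0$. Take $K$ so large that $b\le K_0\beta/K$, and let $\alpha<(1/m)\wedge(1-\beta)$. Give each true stream $k$ a variable $L_k$ that takes each value in $[m]$ with probability $\alpha/K$ and is infinite otherwise. Give each false stream $j$ a uniform variable $\xi_j$ on $(0,1)$. All these variables are independent. For $s\in[m]$ put
\[
u_s=1\wedge\{(1-b)\vee(s/m+\delta)\}\qmq{and}D_s=\{j:\xi_j\le u_s\}.
\]

The first looks come in blocks labeled $s=m,m-1,\ldots,1$, in that order. Block $s$ has one look for each set $T$ of $s-1$ false streams. At that look, the true streams with $L_k=s$ and the false streams in $T\cap D_s$ take the value $B_s$, and all other streams take the value $0$. At the look following block $1$, the true streams take the value $A_1$, and a false stream takes the value $B_1$ if $\xi_j\le1-b$ and $A_{K_0}$ otherwise. After that, true streams stay at $A_1$ and false streams at $B_1$. Each stream depends only on its own variable, and \eqref{typeI} and \eqref{typeII} hold. So this is a model with independent streams.

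Suppose that exactly one $L_k$ is finite, that it equals $s$, and that $|D_s|\ge s-1$. In a block $s'>s$, fewer than $s'$ statistics equal $B_{s'}$ at each look and the rest are zero, so nothing is decided. In block $s$ some look has $T\subseteq D_s$, and $H^{(k)}$ is rejected. The sets $D_s$ increase with $s$ and contain every $j$ with $\xi_j\le1-b$. So a false stream outside $D_s$ stays at zero from block $s$ through block $1$ and then equals $A_{K_0}$. It is then accepted, together with the $K_0-1$ remaining true hypotheses. Thus $V=1$ and $R\le1+|D_s|$.

The probability that exactly one $L_k$ is finite and equals $s$ is $\ab(1-m\alpha/K)^{K_0-1}\ge\ab(1-m\alpha)$. By Chebyshev's inequality, $|D_s|$ is within $m\delta$ of $mu_s$ with probability at least $1-1/(4m\delta^2)$. In that case $s\le|D_s|\le m\{(1-b)\vee(s/m)\}+2m\delta$. Therefore
\[
\frac{\FDR}\alpha\ge\frac{K_0}K(1-m\alpha)\left(1-\frac1{4m\delta^2}\right)\sum_{s=1}^m\frac1{1+m\{(1-b)\vee(s/m)\}+2m\delta}.
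\]
Let $K\to\infty$, $\alpha\to0$, $m\to\infty$, $\delta\to0$ and $b\to\beta$, in this order. The right side tends to $\int_0^1\{(1-\beta)\vee y\}^{-1}dy=c(\beta)$.\qed

\subsection*{Proof of Theorem~\ref{thm:SUD}}

The function $f(r)=|\mN(r)|$ is nondecreasing. So the iterates $r_{j+1}=f(r_j)$ are monotone and become constant at a fixed point, which is $R$. Every $r_j$ lies between $r_0$ and $R$, so $I(r_j)\subseteq(A_{s^*},B_{r^*})$. This proves the statement about sampling. A rejected stream first leaves $I(R)$ at the upper end and an accepted stream at the lower end. Hence \eqref{SC} holds, and Lemma~\ref{lem:SC} gives the bounds under arbitrary dependence.

Fix a true $H^{(k)}$. Put $f_k(r)=|\mN(r)\cup\{k\}|$, $r'_0=r_0$ and $r'_{j+1}=f_k(r'_j)$, and let $\sigma_k\in[K]$ be the limit of $r_j'$. Since $f_k(r)$ is nondecreasing in both $r$ and $\Lambda^{(-k)}$, the limit exists and is a nondecreasing function of $\Lambda^{(-k)}$. If $H^{(k)}$ is rejected, then $f_k(r)=f(r)$ for all $r\ge R$. In that case $r_j\le r'_j\le r_j\vee R$ for all $j$, by induction:
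\[
r_{j+1}=f(r_j)\le f_k(r'_j)\le f_k(r_j\vee R)=f(r_j\vee R)=r_{j+1}\vee R.
\]
Hence $\sigma_k=R$. So \eqref{loo} holds, and Lemma~\ref{lem:loo} gives $\FDR\le\ab$. The value of $r_0$ was not used in the error bounds, so the symmetric argument applies to FNR.\qed

\subsection*{Proof of Theorem~\ref{thm:rej}}

The proofs of the bounds $\Delta\ab$ and $\ab$ in Theorem~\ref{thm:SD} do not use \eqref{typeII}. They apply unchanged when Step~2(b) is omitted and only the looks $n<\overline N$ are used.

For the last statement, let streams $1,\ldots,K-1$ be false and stream $K$ true. Let $L$ take each value in $[K]$ with probability $\alpha/K$ and be infinite otherwise. At look $K-s+1$, for $s=K,\ldots,1$, streams $1,\ldots,s-1$ take the value $B_s$, and so does stream $K$ if $L=s$. All other values are zero. The false streams are deterministic, so the streams are independent, and \eqref{typeI} holds. If $L=s$, the procedure rejects exactly the hypotheses $1,\ldots,s-1$ and $K$. Hence $\FDR=\sum_{s=1}^K\alpha/(Ks)=\Delta\ab$.\qed

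\begin{thebibliography}{}

\bibitem[Bartroff(2018)]{B18}
Bartroff, J. (2018). Multiple hypothesis tests controlling generalized error rates for sequential data. \emph{Statistica Sinica}, 28:363--398.

\bibitem[Bartroff and Song(2020)]{BS20}
Bartroff, J. and Song, J. (2020). Sequential tests of multiple hypotheses controlling false discovery and nondiscovery rates. \emph{Sequential Analysis}, 39:65--91. Theorem numbers refer to arXiv:1311.3350.

\bibitem[Benjamini and Hochberg(1995)]{BH95}
Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: A practical and powerful approach to multiple testing. \emph{Journal of the Royal Statistical Society, Series B}, 57:289--300.

\bibitem[Benjamini and Yekutieli(2001)]{BY01}
Benjamini, Y. and Yekutieli, D. (2001). The control of the false discovery rate in multiple testing under dependency. \emph{The Annals of Statistics}, 29:1165--1188.

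\bibitem[Blanchard and Roquain(2008)]{BR08}
Blanchard, G. and Roquain, E. (2008). Two simple sufficient conditions for FDR control. \emph{Electronic Journal of Statistics}, 2:963--992.

\bibitem[Guo and Rao(2008)]{GR08}
Guo, W. and Rao, M.~B. (2008). On control of the false discovery rate under no assumption of dependency. \emph{Journal of Statistical Planning and Inference}, 138:3176--3188.

\bibitem[Hankin and Bartroff(2024)]{HB24}
Hankin, M. and Bartroff, J. (2024). Sequential FDR and pFDR control under arbitrary dependence, with application to pharmacovigilance database monitoring. arXiv:2406.01218.

\bibitem[He and Bartroff(2021)]{HeB21}
He, X. and Bartroff, J. (2021). Asymptotically optimal sequential FDR and pFDR control with (or without) prior information on the number of signals. \emph{Journal of Statistical Planning and Inference}, 210:87--99.

\bibitem[Hommel(1983)]{H83}
Hommel, G. (1983). Tests of the overall hypothesis for arbitrary dependence structures. \emph{Biometrical Journal}, 25:423--430.

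\bibitem[Javanmard and Montanari(2015)]{JM15}
Javanmard, A. and Montanari, A. (2015). On online control of false discovery rate. arXiv:1502.06197.

\bibitem[Johari et~al.(2015)]{J22}
Johari, R., Pekelis, L., and Walsh, D.~J. (2015). Always valid inference: Bringing sequential analysis to A/B testing. arXiv:1512.04922.

\bibitem[Sarkar(2002)]{S02}
Sarkar, S.~K. (2002). Some results on false discovery rate in stepwise multiple testing procedures. \emph{The Annals of Statistics}, 30:239--257.

\bibitem[Su(2018)]{Su18}
Su, W.~J. (2018). The FDR-linking theorem. arXiv:1812.08965.

\bibitem[Tamhane et~al.(1998)]{TLD98}
Tamhane, A.~C., Liu, W., and Dunnett, C.~W. (1998). A generalized step-up-down multiple test procedure. \emph{The Canadian Journal of Statistics}, 26:353--363.

\bibitem[Tavyrikov et~al.(2026)]{TGH26}
Tavyrikov, Y., Goeman, J.~J., and de~Heide, R. (2026). E-processes in a common filtration: A dependence structure for merging p-values. arXiv:2612.26661.

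\bibitem[Wang et~al.(2025)]{WDR25}
Wang, H., Dandapanthula, S., and Ramdas, A. (2025). Anytime-valid FDR control with the stopped e-BH procedure. arXiv:2502.08539.

\bibitem[Wang and Ramdas(2022)]{WR22}
Wang, R. and Ramdas, A. (2022). False discovery rate control with e-values. \emph{Journal of the Royal Statistical Society, Series B}, 84:822--852.

\end{thebibliography}

\end{document}
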